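\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{The full range of Caffarelli-Kohn-Nirenberg inequalities for block-radial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r_1,\dots,r_m$ be the radii of blocks of variables in $\R^N$, and let $r^a=r_1^{a_1}\cdots r_m^{a_m}$. We determine all parameters for which
$$
\|r^cu\|_p\le C\,\|r^a\nabla u\|_q^{\theta}\,\|r^bu\|_s^{1-\theta}
$$
holds for block-radial functions supported in $\{r_1\cdots r_m>0\}$. The exponents $a,b,c\in\R^m$ are arbitrary, and the symmetry may be imposed in all of the blocks, in some of them, or in none. For finite $p$ the restriction on the support is needed only where the weight on the left is not integrable. The proof applies to products of powers of the distances to any finite family of linear subspaces. For such weights we characterize the inequality on $C_0^\infty(\R^n)$, $p<\infty$, assuming only that its left hand side is finite. No Muckenhoupt condition is imposed.
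\end{abstract}

\section{Introduction}

\subsection{Subject of the paper}

Let $\R^N=\R^{\gamma_0}\times\R^{\gamma_1}\times\dots\times\R^{\gamma_m}$, write $x=(x_0,x_1,\dots,x_m)$, and put
$$
r_i=|x_i|,\qquad Y_i=\{r_i=0\}\quad(1\le i\le m),\qquad Y=Y_1\cup\dots\cup Y_m .
$$
A function of $x_0,r_1,\dots,r_m$ is called block-radial. The factor $\R^{\gamma_0}$, which may be absent, carries neither a symmetry nor a weight. We assume that $m\ge1$ and $\nu:=\gamma_0+m\ge2$. This leaves out only radial functions, for which see \cite{DDD,MN}.

For $\gamma_1,\dots,\gamma_m\ge2$, Skrzypczak and Tintarev \cite{ST} introduced the weight
$$
r_\gamma=r_1^{\sigma_1}\cdots r_m^{\sigma_m},\qquad \sigma_i=\frac{\gamma_i-1}{N-\nu}.
$$
(They count the coordinates of $x_0$ as one-dimensional blocks, so their number of blocks is $\nu$.) Their main result is the inequality
\begin{equation}\label{eq:ST}
\big\|r_\gamma^{-1-N(1/p-1/q)}u\big\|_p\le C\|\nabla u\|_q
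\end{equation}
for block-radial $u\in C_0^\infty(\R^N\setminus Y)$, with $p$ ranging from $q$ to the Sobolev exponent in dimension $\nu$. This is one member of the family of Caffarelli-Kohn-Nirenberg (CKN) inequalities
\begin{equation}\label{eq:block}
\|r^cu\|_p\le C\,\|r^a\nabla u\|_q^{\theta}\,\|r^bu\|_s^{1-\theta},\qquad a,b,c\in\R^m ,
\end{equation}
where $r^a=r_1^{a_1}\cdots r_m^{a_m}$. In this paper we decide, for every member of the family, whether it is true.

For locally integrable powers of $|x|$ the corresponding question was answered in \cite{CKN}, and arbitrary real powers were studied by Rabier \cite{Rabier}. Li and Yan \cite{LY} found necessary and sufficient conditions for locally integrable weights $|x|^\alpha|x'|^\beta$, where $|x'|$ is the distance to a line. Giang, Tri and Tuan \cite{GTT} recently replaced the line by a subspace of any dimension. Sobolev inequalities with one monomial weight are due to Cabr\'e and Ros-Oton \cite{CR}, and two different monomials ($\theta=1$) were treated by Castro \cite{Castro}, see also \cite{AF}. Optimal transport gives sufficient conditions of concavity type for two or three homogeneous weights \cite{BGK,BDK}. Pointwise estimates of block-radial functions were developed further in \cite{ST2}.

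The closest work known to us is that of Maldonado and Soria \cite{MS} on the weights $|x|^\alpha r^a$. They characterize fractional Sobolev inequalities, first order Sobolev inequalities in which a common weight is multiplied by radial powers, and, for weights in Muckenhoupt classes, fractional interpolation inequalities. For our problem a Muckenhoupt condition would be a serious restriction. Passing to the variables $r_i$ produces the factors $r_i^{\gamma_i-1}$, and for $\gamma_i\ge2$ such a factor belongs to $A_q(\R)$ only if $q>\gamma_i$. Already the ordinary Dirichlet integral of a block-radial function would be excluded.

We remove all conditions of this kind for first order inequalities, and we allow any finite family of singular subspaces, in any position. Besides the weights above, this covers, for instance, $\prod_{i<j}|x_i-x_j|^{c_{ij}}$ and all products of powers of absolute values of linear forms. We do not study best constants or their dependence on the parameters.

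\subsection{Block-radial functions and power weights - definitions and notations}

Throughout the paper functions are real-valued, and
$$
1\le q<\infty,\quad 0<s<\infty,\quad 0<p\le\infty,\quad 0<\theta\le1,\qquad
\delta=\frac1p-\frac\theta q-\frac{1-\theta}s .
$$
If $\theta=1$, factors with exponent $1-\theta$ are equal to $1$. The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided estimates up to constant factors.

For $I\subset\{1,\dots,m\}$ we call a function \emph{$I$-radial} if, for each $i\in I$, it depends on $x_i$ only through $r_i$. We set
$$
n_i=1\ \ (i\in I),\qquad n_i=\gamma_i\ \ (i\notin I),\qquad n=\gamma_0+n_1+\dots+n_m .
$$
Thus $n=\nu$ for block-radial functions and $n=N$ for functions without symmetry.

An \emph{arrangement} in $\R^n$ is a finite nonempty family $\cL$ of proper linear subspaces, called \emph{flats}, which is closed under intersections. Let $V_0$ be the smallest flat, and put
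$$
d_V(x)=\operatorname{dist}(x,V),\qquad d=\min_{V\in\cL}d_V,\qquad \Omega=\{d>0\}.
$$
The \emph{block arrangement} in $\R^{\gamma_0}\times\R^{n_1}\times\dots\times\R^{n_m}$ consists of the subspaces $Y_T=\bigcap_{i\in T}Y_i$, where $\emptyset\ne T\subset\{1,\dots,m\}$ and again $Y_i=\{x_i=0\}$.

\begin{definition}
A \emph{power weight} is a function $w=\prod_{V\in\cL}d_V^{\,c_V}$ with real exponents $c_V$. Its \emph{order} along a flat $V$ is
$$
o_V(w)=\sum_{U\in\cL,\ U\supset V}c_U .
$$
\end{definition}

A power weight is homogeneous of degree $o_{V_0}(w)$ and invariant under translations along $V_0$. The relation between exponents and orders is triangular, so the orders can be prescribed arbitrarily. For three power weights we consider the inequality
\begin{equation}\label{eq:gen}
\|w_0u\|_p\le C\,\|w_1\nabla u\|_q^{\theta}\,\|w_2u\|_s^{1-\theta}.
\end{equation}
When $u$ concentrates on a flat $V$, the three norms scale with the exponents
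$$
P_V=o_V(w_0)+\frac{\codim V}p,\qquad Q_V=o_V(w_1)+\frac{\codim V}q-1,
$$
$$
S_V=o_V(w_2)+\frac{\codim V}s .
$$
We put
$$
\Delta_V=P_V-\theta Q_V-(1-\theta)S_V ,
$$
and for $V=\{0\}$ we write $P_0,Q_0,S_0,\Delta_0$. A flat $V$ is \emph{resonant} if
$$
P_V=Q_V=(1-\theta)S_V=0 .
$$

\subsection{Organization of the paper and main results}

Section 2 contains the preliminary estimates. One of them, a classical inequality on a ball, is proved in the Appendix. In Section 3 we prove the following results.

\begin{thm}\label{thm:block}
Let $a,b,c\in\R^m$, $I\subset\{1,\dots,m\}$ and $e_i=\theta a_i+(1-\theta)b_i-c_i$. Inequality \eqref{eq:block} holds for all $I$-radial $u\in C_0^\infty(\R^N\setminus Y)$ if and only if the following four conditions are satisfied.
\begin{enumerate}
\item[(i)] $e_1+\dots+e_m=\theta+N\delta$.
\item[(ii)] $e_i\ge(\gamma_i-n_i)\delta$ for every $i$; and $q>n$ if $p=\infty$.
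\item[(iii)] If $\delta>0$, then $\gamma_0=0$, $\theta<1$, $e_i>\gamma_i\delta$ for every $i$, and
$$
a_1+\dots+a_m+\frac Nq-1\ne b_1+\dots+b_m+\frac Ns .
$$
\item[(iv)] There is no $i$ such that
$$
c_i+\frac{\gamma_i}p=a_i+\frac{\gamma_i}q-1=(1-\theta)\Big(b_i+\frac{\gamma_i}s\Big)=0 .
$$
\end{enumerate}
Under these conditions \eqref{eq:block} holds for all $I$-radial $u\in C_0^\infty(\R^N\setminus Z)$, where $Z$ is the union of those $Y_i$ for which $c_i+\gamma_i/p\le0$.
\end{thm}

Theorem~\ref{thm:block} is obtained from the next theorem and its proof.

\begin{thm}\label{thm:gen}
Let $w_0,w_1,w_2$ be power weights of an arrangement in $\R^n$, $n\ge2$. If \eqref{eq:gen} holds for all $u\in C_0^\infty(\Omega)$, then no maximal flat $V\ne\{0\}$ is resonant, and the following conditions are satisfied.
\begin{enumerate}
\item[(A)] $\theta+n\delta\ge0$; and $q>n$ if $p=\infty$.
\item[(B)] $\Delta_V+\delta\dim V\ge0$ for every flat $V$, with equality for $V=V_0$.
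\item[(C)] If $\delta>0$, then $V_0=\{0\}$, $\theta<1$, $Q_0\ne S_0$, and $\Delta_V>0$ for every flat $V\ne\{0\}$.
\end{enumerate}
Conversely, if (A)--(C) hold and no flat is resonant, then \eqref{eq:gen} holds for all $u\in C_0^\infty(\R^n\setminus Z)$, where $Z$ is the union of the flats with $P_V\le0$.

In particular, if $p<\infty$ and $w_0\in L^p_{\rm loc}(\R^n)$, then \eqref{eq:gen} holds for all $u\in C_0^\infty(\R^n)$ if and only if (A)--(C) hold.
\end{thm}

For $n\ge2$ and $\theta>0$, the characterization in \cite{CKN} corresponds to $\cL=\{\{0\}\}$, and the Euclidean characterizations in \cite{LY,GTT} correspond to $\cL=\{\{0\},V\}$. The only case on $C_0^\infty(\Omega)$ that the two theorems leave undecided is that of non-monomial weights with a resonant flat which is $\{0\}$ or is not maximal.

Returning to \eqref{eq:ST}, we obtain its exact range and a stronger form of it. This special case overlaps with results of \cite{Castro,MS,ST2}, and we state it for comparison with \cite{ST}.

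\begin{corollary}\label{cor}
Let $\gamma_1,\dots,\gamma_m\ge2$ and $\delta=1/p-1/q$.

\noindent
(a) Consider either block-radial functions ($n=\nu$) or all functions ($n=N$). Inequality \eqref{eq:ST} holds for such functions in $C_0^\infty(\R^N\setminus Y)$ if and only if $-1/n\le\delta\le0$ and neither of the following occurs:
$$
p=\infty\ \text{ and }\ q=n;\qquad\qquad m=1\ \text{ and }\ p=q=\gamma_1 .
$$
It then extends to such functions in $C_0^\infty(\R^N)$, provided that $(1+N\delta)\sigma_i<\gamma_i/p$ for all $i$. For $p<\infty$ this proviso is necessary.

\noindent
(b) Let $-1/\nu\le\delta\le0$, let $q>\nu$ if $p=\infty$, and let $q\notin\{\gamma_1,\dots,\gamma_m\}$ if $p=q$. Then all block-radial $u\in C_0^\infty(\R^N\setminus Y)$ satisfy
\begin{equation}\label{eq:best}
\Big\|\Big(\frac{r_\gamma}{\min_ir_i}\Big)^{1+\nu\delta}\,r_\gamma^{-1-N\delta}\,u\Big\|_p\le C\|\nabla u\|_q .
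\end{equation}
The weight on the left dominates every monomial $r^c$ that can stand in its place.
\end{corollary}

For example, the Hardy inequality $\|u/r_\gamma\|_q\le C\|\nabla u\|_q$ holds on $C_0^\infty(\R^N)$ exactly when $q<(N-\nu)\gamma_*/(\gamma_*-1)$, where $\gamma_*=\max_{i\ge1}\gamma_i$. For equal blocks and $\gamma_0=0$ this means $q<N$, whereas \cite[Theorem 2]{ST} requires $q\le N/m$.

\begin{remark}\rm
Corollary~\ref{cor} corrects two statements in the arXiv version of \cite{ST}. First, the case $m=1$, $p=q=\gamma_1$ has to be excluded from Theorems 1--3 there; an example is the Hardy weight $r_1^{-2}$ in $\R^{2+1}$. Second, contrary to Proposition 1 there, the estimate $\sup r_\gamma|u|^3\le C\int|\nabla u|^3$ is true for all biradial $u\in C_0^\infty(\R^{2+2})$. In the proof of that proposition, the term estimated by $k^{-7/2}$ is of order $k^{5/2}$.
\end{remark}

The proof estimates the oscillation of $u$ on Whitney balls and then recovers $u$ from its oscillations. This scheme is well known: see \cite{CKN,NS} for dyadic annuli and \cite{Chua,LO} for chains and trees of Whitney cubes. Our test functions, and the use of H\"older's inequality between nearby sets of parameters, follow ideas of \cite{CKN,LY}. Two features allow us to reach the full range. The recovery step involves only the weight $w_0$, and is proved by induction over the flats (Lemmas~\ref{lem:hardy} and~\ref{lem:median}). The critical values $P_V=0$ are then removed, at all non-resonant flats at once, by the perturbation \eqref{eq:pert}.

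\section{Preliminary estimates}

We fix an arrangement $\cL$ in $\R^n$, $n\ge2$. Two seminorms on $\R^n$ with the same kernel are equivalent. Hence there is $\Lambda\ge1$ such that
\begin{equation}\label{eq:Lambda}
d_{U_1\cap\dots\cap U_k}\le\Lambda\max_id_{U_i}\qquad\text{for all }U_1,\dots,U_k\in\cL .
\end{equation}

Near a flat $V$ we use the coordinates $x=y+t\omega$, where $y\in V$, $t=d_V(x)$, and $\omega$ is a unit vector of $V^\perp$. Then $dx=t^{\codim V-1}dt\,d\omega\,dy$. Put
$$
R(y)=\min_{U\not\supset V}d_U(y),\qquad \kappa(\omega)=\min_{U\supset V}d_U(\omega)\le 1,
$$
with $R=\infty$ if $V=V_0$. Both functions are positive almost everywhere. Let $\kappa(\omega)>0$ and $0<t\le R(y)/2$. If $U\supset V$, then $d_U(x)=t\,d_U(\omega)$. Otherwise $t\le\frac12d_U(y)\le d_U(x)\le\frac32d_U(y)$. Consequently, for every power weight $w$,
\begin{equation}\label{eq:near}
d(x)=t\kappa(\omega),\qquad w(x)\asymp t^{o_V(w)}g(y,\omega)\qquad(0<t\le R(y)/2),
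\end{equation}
where $g(y,\omega)=\prod_{U\supset V}d_U(\omega)^{c_U}\prod_{U\not\supset V}d_U(y)^{c_U}$.

We denote by $\rho$ the power weight all of whose orders are equal to $1$.

\begin{lem}\label{lem:bounded}
We have $\rho\asymp d$. A power weight $w$ is bounded if and only if $o_{V_0}(w)=0$ and $o_V(w)\ge0$ for all $V\in\cL$.
\end{lem}

\begin{proof}
The conditions are necessary by homogeneity and \eqref{eq:near}. For the other assertions it suffices, by homogeneity, to consider $x\in\Omega$ with $d_{V_0}(x)=1$. Then $d_U(x)\le1$ for all $U$. For $d(x)\le t\le1$ let $V(t)$ be the intersection of all flats $U$ with $d_U(x)\le t$. If none of the numbers $d_U(x)$ lies in $(t,\Lambda t]$, then \eqref{eq:Lambda} gives
$$
\{U:\ d_U(x)\le t\}=\{U:\ U\supset V(t)\}.
$$
The remaining values of $t$ form a set of measure at most $|\cL|\log\Lambda$ with respect to $dt/t$. Therefore
$$
-\log w(x)=\int_{d(x)}^1\ \sum_{U:\,d_U(x)\le t}c_U\ \frac{dt}t=\int_{d(x)}^1o_{V(t)}(w)\,\frac{dt}t+O(1),
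$$
and both assertions follow.
\end{proof}

We call a family $(k_V)_{V\in\cL}$ of real numbers \emph{regular} in either of two cases: if no $k_V$ is zero, or if $\cL$ is a block arrangement and every flat $V$ with $k_V=0$ is contained in some $Y_i$ with $k_{Y_i}<0$. For a power weight $W$ we write
$$
k_V(W)=o_V(W)+\codim V,\qquad Z(W)=\bigcup_{k_V(W)\le0}V .
$$

\begin{lem}\label{lem:hardy}
Let $W$ be a power weight for which the family $(k_V(W))$ is regular. Then
\begin{equation}\label{eq:hardy}
\int_\Omega W|v|\,dx\le C\int_\Omega W\,d\,|\nabla v|\,dx
\end{equation}
for all $v\in C^1(\Omega)$ that vanish outside a compact subset of $\R^n\setminus Z(W)$.
\end{lem}

\begin{proof}
We use the one-dimensional inequality
\begin{equation}\label{eq:1d}
|k|\int_0^Lt^{k-1}|f|\,dt\le\int_0^Lt^k|f'|\,dt,\qquad 0<L\le\infty .
\end{equation}
It follows from Fubini's theorem if $k>0$ and $f$ vanishes near $L$, or if $k<0$ and $f$ vanishes near $0$.

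Let $J$ be the integral on the right of \eqref{eq:hardy}, and let
$$
E_V(M)=\{x\in\Omega:\ d_V(x)\le Md(x)\}.
$$
The sets $E_V(1)$ cover $\Omega$. So it suffices to prove, by induction on $\dim V$, that
\begin{equation}\label{eq:ind}
\int_{E_V(M)}W|v|\,dx\le C_MJ\qquad\text{for every }M\ge1 .
\end{equation}

Suppose first that $k=k_V(W)\ne0$. Let $E'$ be the part of $E_V(M)$ where $t\ge R(y)/4$. It is empty if $V=V_0$. For $x\in E'$ there is a flat $U\not\supset V$ with $d_U(x)\le R(y)+t\le5t$. By \eqref{eq:Lambda}, $x\in E_{U\cap V}(5\Lambda M)$. Since $U\cap V\subsetneq V$, the induction hypothesis gives $\int_{E'}W|v|\lesssim J$.

By \eqref{eq:near}, the rest of $E_V(M)$ is described by $t<R(y)/4$ and $\kappa(\omega)\ge1/M$. For such $y$ and $\omega$ the whole segment $0<t\le R(y)/2$ lies in $E_V(M)$. Let $f(t)=v(y+t\omega)$. We multiply $f$ by a cut-off function which equals $1$ on $(0,R/4)$ and vanishes near $R/2$, and apply \eqref{eq:1d}:
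$$
\int_0^{R/4}t^{k-1}|f|\,dt\lesssim\int_0^{R/2}t^k|f'|\,dt+\int_{R/4}^{R/2}t^{k-1}|f|\,dt .
$$
For $V=V_0$ no cut-off is needed and the last term is absent. Multiply by the function $g(y,\omega)$ which corresponds to $W$ in \eqref{eq:near}, and integrate in $y$ and $\omega$. As $t\le Md$ on the segments, we get
$$
\int_{E_V(M)\setminus E'}W|v|\,dx\lesssim MJ+\int_{E'}W|v|\,dx ,
$$
and \eqref{eq:ind} follows.

Suppose now that $k_V(W)=0$. Then $\cL$ is a block arrangement and $V\subsetneq Y_i$ for some $i$ with $k=k_{Y_i}(W)<0$. We have
$$
E_V(M)\subset E_{Y_i}(M)=\{0<r_i\le M\min_{j\ne i}r_j\}.
$$
On the last set $d\asymp r_i$, and $d_{Y_T}\asymp d_{Y_{T\setminus\{i\}}}$ for all $T\ne\{i\}$. Hence $W$ is comparable there to $r_i^{k-n_i}$ times a function independent of $x_i$. We obtain \eqref{eq:ind} by applying \eqref{eq:1d} in the variable $r_i$, with $L=M\min_{j\ne i}r_j$, and integrating in the other variables.
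\end{proof}

\begin{lem}\label{lem:int}
Every power weight $W$ is integrable on the compact subsets of $\R^n\setminus Z(W)$.
\end{lem}

\begin{proof}
On such a set $d_V\asymp1$ whenever $k_V(W)\le0$. After multiplying $W$ by high powers of these distances we may assume that all $k_V(W)$ are positive. Lemma~\ref{lem:hardy}, applied to a cut-off function, gives
$$
\int_{|x|<L}W\,dx\le C_L\int_{|x|<2L}W\rho\,dx .
$$
The same argument applies to $W\rho$, $W\rho^2$, and so on. For large $l$ the weight $W\rho^l\asymp Wd^{\,l}$ is bounded on bounded sets.
\end{proof}

A \emph{median} of $u$ on a ball $B$ is a number $\mu$ such that each of the sets $\{u\ge\mu\}$ and $\{u\le\mu\}$ contains at least half of $B$. For every $\tau\in\R$ we have $|u-\tau|\ge|\mu-\tau|$ on at least half of $B$, so that
\begin{equation}\label{eq:med}
|\mu-\tau|\le(2/|B|)^{1/t}\,\|u-\tau\|_{L^t(B)},\qquad 0<t\le\infty .
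\end{equation}
The next lemma is a form of the Gagliardo-Nirenberg inequality. Since we allow exponents below one, a proof is included in the Appendix.

\begin{lem}\label{lem:local}
Let $B$ be the unit ball of $\R^n$, and assume (A). Then for all $u\in C^1(\overline B)$,
$$
\inf_{\tau\in\R}\|u-\tau\|_{L^p(B)}\le C\,\|\nabla u\|_{L^q(B)}^\theta\,\|u\|_{L^s(B)}^{1-\theta}.
$$
\end{lem}

We fix a Whitney covering of $\Omega$. Namely, we take a maximal family of balls $B_j=B(\xi_j,\ell_j)$, with $\xi_j\in\Omega$ and $\ell_j=d(\xi_j)/10$, such that the balls $\frac1{10}B_j$ are disjoint. Then the balls $\frac12B_j$ cover $\Omega$, and the balls $4B_j$ have bounded overlap. We write $i\sim j$ if $B_i$ meets $B_j$. For each $j$ there are boundedly many such $i$, and they satisfy $\ell_i\asymp\ell_j$ and $B_i\subset4B_j$. On $4B_j$ the function $|x|$ and every power weight are comparable to their values at $\xi_j$. We also fix a partition of unity $0\le\varphi_j\in C_0^\infty(B_j)$ with $\varphi_j\gtrsim1$ on $\frac12B_j$ and $|\nabla\varphi_j|\lesssim1/\ell_j$.

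For $u\in C_0^\infty(\R^n)$ let $\mu_j$ be a median of $u$ on $B_j$, and let
$$
O_j=\ell_j^{-n/p}\inf_{\tau\in\R}\|u-\tau\|_{L^p(4B_j)} .
$$
By \eqref{eq:med},
\begin{equation}\label{eq:neigh}
\ell_j^{-n/p}\|u-\mu_j\|_{L^p(B_j)}\lesssim O_j,\qquad |\mu_i-\mu_j|\lesssim O_j\quad(i\sim j).
\end{equation}
We introduce the power weights
$$
\lambda=w_0\rho^{n/p},\qquad\alpha=w_1\rho^{n/q-1},\qquad\beta=w_2\rho^{n/s},\qquad K=\lambda\,\alpha^{-\theta}\beta^{\theta-1},
$$
and write $\lambda_j=\lambda(\xi_j)$. The orders of $\lambda$, $\alpha$, $\beta$ along $V$ are $P_V+\frac{\dim V}p$, $Q_V+\frac{\dim V}q$, $S_V+\frac{\dim V}s$, respectively. Therefore
\begin{equation}\label{eq:K}
o_V(K)=\Delta_V+\delta\dim V .
\end{equation}
By Lemma~\ref{lem:bounded}, condition (B) says exactly that $K$ is bounded.

\begin{lem}\label{lem:median}
Let $p<\infty$, let the family $(P_V)$ be regular, and let $Z=\bigcup_{P_V\le0}V$. Then for all $u\in C_0^\infty(\R^n\setminus Z)$,
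$$
\|(\lambda_j\mu_j)\|_{\ell^p}\le C\,\|(\lambda_jO_j)\|_{\ell^p}.
$$
\end{lem}

\begin{proof}
Let $W=w_0^p$. Then $k_V(W)=pP_V$, $Z(W)=Z$, and $W(\xi_j)\ell_j^n\asymp\lambda_j^p$. Put $v=\sum_j|\mu_j|^p\varphi_j$. If $\mu_j\ne0$, then $B_j$ meets the support of $u$. Hence $v$ is bounded and vanishes outside a compact subset of $\R^n\setminus Z$. By Lemma~\ref{lem:int},
$$
\sum_j\lambda_j^p|\mu_j|^p\lesssim\int_\Omega Wv\,dx<\infty .
$$
On $B_j$ we have $\nabla v=\sum_{i\sim j}(|\mu_i|^p-|\mu_j|^p)\nabla\varphi_i$. For every $\varepsilon>0$,
$$
\big||\mu_i|^p-|\mu_j|^p\big|\le\varepsilon|\mu_j|^p+C_\varepsilon|\mu_i-\mu_j|^p .
$$
Thus Lemma~\ref{lem:hardy} and \eqref{eq:neigh} give
$$
\sum_j\lambda_j^p|\mu_j|^p\le C\varepsilon\sum_j\lambda_j^p|\mu_j|^p+C'_\varepsilon\sum_j\lambda_j^pO_j^p ,
$$
with $C$ independent of $\varepsilon$. Take $\varepsilon=1/(2C)$.
\end{proof}

\begin{lem}\label{lem:osc}
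Assume (A)--(C). Then for all $u\in C_0^\infty(\R^n)$,
$$
\|(\lambda_jO_j)\|_{\ell^p}\le C\,\|w_1\nabla u\|_q^\theta\,\|w_2u\|_s^{1-\theta}.
$$
\end{lem}

\begin{proof}
Let $F=\|w_1\nabla u\|_q$ and $G=\|w_2u\|_s$. We may assume that $u\ne0$ and that the right hand side is finite. Let $F_j$, $G_j$ be the same norms taken over $4B_j$. By the bounded overlap, $\|(F_j)\|_{\ell^q}\lesssim F$ and $\|(G_j)\|_{\ell^s}\lesssim G$. Lemma~\ref{lem:local}, rescaled to $4B_j$, gives
\begin{equation}\label{eq:ball}
\lambda_jO_j\lesssim K(\xi_j)\,F_j^\theta\,G_j^{1-\theta}.
\end{equation}
If $\delta\le0$, the lemma follows from the boundedness of $K$ and H\"older's inequality for sequences, since $1/p\le\theta/q+(1-\theta)/s$.

Let $\delta>0$. Then $V_0=\{0\}$, $\Delta_0=0$, and $h=S_0-Q_0\ne0$. Denote by $\delta^\vartheta$, $\Delta_V^\vartheta$, $K_\vartheta$ the quantities obtained when $\theta$ is replaced by $\vartheta$ and all other data are kept. By (C) we can fix $\varepsilon>0$ such that both values $\vartheta=\theta\pm\varepsilon$ satisfy
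$$
0<\vartheta<1,\qquad \delta^\vartheta>0,\qquad \Delta_V^\vartheta>0\quad(V\ne\{0\}).
$$
In particular (A), and with it \eqref{eq:ball}, holds for these $\vartheta$. Also $\Delta^\vartheta_0=\pm\varepsilon h$.

By \eqref{eq:K}, the weight $W=K_\vartheta^{1/\delta^\vartheta}\rho^{-n}$ has $k_V(W)=\Delta_V^\vartheta/\delta^\vartheta$. So it is homogeneous of degree $\pm\varepsilon h/\delta^\vartheta-n$, and by Lemma~\ref{lem:int} it is locally integrable away from the origin. For $l\in\Z$ let $J_l=\{j:\,2^l\le|\xi_j|<2^{l+1}\}$. Then
$$
\sum_{j\in J_l}K_\vartheta(\xi_j)^{1/\delta^\vartheta}\lesssim\int_{2^{l-1}\le|x|\le2^{l+2}}W\,dx=C\,2^{\pm\varepsilon hl/\delta^\vartheta}.
$$
Since $1/p=\delta^\vartheta+\vartheta/q+(1-\vartheta)/s$, H\"older's inequality and \eqref{eq:ball} yield
$$
\|(\lambda_jO_j)\|_{\ell^p(J_l)}\lesssim2^{\pm\varepsilon hl}F^\vartheta G^{1-\vartheta}=F^\theta G^{1-\theta}\,(2^{hl}F/G)^{\pm\varepsilon}.
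$$
For each $l$ we choose the sign for which the last factor is at most $1$. As $h\ne0$, the $p$-th powers of these factors form two geometric series, whose sum is bounded independently of $F/G$.
\end{proof}

\section{Proofs of the main results}

\subsection{Necessary conditions}

We prove the first part of Theorem~\ref{thm:gen}. Suppose that \eqref{eq:gen} holds on $C_0^\infty(\Omega)$.

1. Take $u(x)=\phi((x-\xi)/\ell)$, where $\phi\ne0$ is a fixed test function in the unit ball, $\xi\in\Omega$, and $0<\ell\le d(\xi)/2$. Then \eqref{eq:gen} gives
$$
K(\xi)\,\big(\ell/d(\xi)\big)^{\theta+n\delta}\lesssim1 .
$$
Taking $\ell=d(\xi)/2$ we see that $K$ is bounded, which is (B). Letting $\ell\to0$ we get $\theta+n\delta\ge0$. For $p=\infty$ this reads $\theta(1-n/q)\ge(1-\theta)n/s$, so that $q>n$ unless $\theta=1$ and $q=n$. The last case is impossible, because for $n\ge2$ the space $W_0^{1,n}$ of a ball is not embedded in $L^\infty$. This proves (A).

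2. Let $\delta>0$. There is no infinite sequence $u_k\in C_0^\infty(\Omega)$ with disjoint supports such that
\begin{equation}\label{eq:seq}
\|w_0u_k\|_p\gtrsim1,\qquad\|w_1\nabla u_k\|_q\lesssim1,\qquad\|w_2u_k\|_s^{1-\theta}\lesssim1 .
\end{equation}
Indeed, \eqref{eq:gen} applied to $u_1+\dots+u_k$ would give $k^\delta\lesssim1$.

If $V_0\ne\{0\}$, translates of one function along $V_0$ form such a sequence. Hence $V_0=\{0\}$, and $\Delta_0=0$ by (B). The dilation $u\mapsto u(\cdot/t)$ multiplies the three norms by $t^{P_0}$, $t^{Q_0}$, $t^{S_0}$. If $\theta=1$ or $Q_0=S_0$, then the functions $t_k^{-P_0}u(\cdot/t_k)$, with rapidly growing $t_k$, have disjoint supports and satisfy \eqref{eq:seq}. Hence $\theta<1$ and $Q_0\ne S_0$.

Suppose that $\Delta_V\le0$ for a flat $V\ne\{0\}$. Choose nonzero test functions $\phi$ on $V$ and $\psi$ on $V^\perp$, such that $R>0$ on the support of $\phi$ and the support of $\psi$ meets no flat containing $V$. For $y\in V$ and $z\in V^\perp$ put $u_t(y+z)=\phi(y)\psi(z/t)$. By \eqref{eq:near}, for small $t$ we have $u_t\in C_0^\infty(\Omega)$ and
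$$
\|w_0u_t\|_p\asymp t^{P_V},\qquad\|w_1\nabla u_t\|_q\asymp t^{Q_V},\qquad\|w_2u_t\|_s\asymp t^{S_V}.
$$
So the left hand side of \eqref{eq:gen}, divided by the right hand side, is comparable to $t^{\Delta_V}\ge1$. This quotient is invariant under dilations and under multiplication of the function by constants. Since $Q_0\ne S_0$, these two operations can make both norms on the right equal to $1$. On the support of the resulting function we still have $d_V(x)/|x|\asymp t$. A rapidly decreasing sequence of values of $t$ therefore gives disjoint supports and \eqref{eq:seq}. This contradiction proves (C).

3. Suppose that a maximal flat $V\ne\{0\}$ is resonant. Then $\Delta_V=0$, and (B) gives $\delta\ge0$. In particular $1/p>(1-\theta)/s$. With $\phi$ as above and $0\ne\psi\in C_0^\infty(1,2)$ put
$$
u(y+z)=\phi(y)\,\psi\Big(\frac1L\log\frac1{|z|}\Big).
$$
As $V$ is maximal, \eqref{eq:near} shows that for large $L$ we have $u\in C_0^\infty(\Omega)$, and that each power weight $w$ is comparable to $|z|^{o_V(w)}$ on the support of $u$. By resonance,
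$$
\|w_0u\|_p\asymp L^{1/p},\qquad\|w_1\nabla u\|_q^q\lesssim L^{1-q}+e^{-qL}\lesssim1,\qquad\|w_2u\|_s^{1-\theta}\asymp L^{(1-\theta)/s}.
$$
This contradicts \eqref{eq:gen} as $L\to\infty$. \hfill$\Box$

\subsection{Inequalities of Caffarelli-Kohn-Nirenberg type}\label{sec:suff}

We prove the remaining parts of Theorem~\ref{thm:gen}. Assume (A)--(C) and let $u\in C_0^\infty(\R^n\setminus Z)$. By \eqref{eq:neigh},
$$
\|w_0u\|_p\lesssim\|(\lambda_jO_j)\|_{\ell^p}+\|(\lambda_j\mu_j)\|_{\ell^p}.
$$
The first term is estimated by Lemma~\ref{lem:osc}. We estimate the second by applying Lemmas~\ref{lem:median} and~\ref{lem:osc} to two perturbed sets of data.

1. We choose a small $\eta\in(0,1)$, and then a small $\varepsilon$ depending on $\eta$, with $\varepsilon>0$ if $\theta<1$ and $\varepsilon=0$ if $\theta=1$. Let $\delta'=(1-\eta)\delta$ if $\delta\le0$, and $\delta'=\delta$ if $\delta>0$. Let $K'$ be the power weight with the orders
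$$
o_V(K')=(1-\eta)\Delta_V+\delta'\dim V .
$$
Define
$$
\theta_\pm=\theta\pm\varepsilon,\qquad\frac1{p_\pm}=\frac{\theta_\pm}q+\frac{1-\theta_\pm}s+\delta',
$$
$$
\lambda^\pm=K'\alpha^{\theta_\pm}\beta^{1-\theta_\pm},\qquad w_0^\pm=\lambda^\pm\rho^{-n/p_\pm}.
$$
We have $\delta'\ge\delta$, with strict inequality if $\delta<0$, and in particular if $p=\infty$. Hence $1/p+\delta'-\delta>0$, and by (A) also $\theta+n\delta'>0$. For small $\varepsilon$ it follows that
$$
0<\theta_\pm\le1,\qquad 0<p_\pm<\infty,\qquad \theta_\pm+n\delta'>0,
$$
and $\theta_\pm<1$ if $\theta<1$.

Replace $(\theta,p,w_0)$ by $(\theta_\pm,p_\pm,w_0^\pm)$, keeping $q,s,w_1,w_2$. Then $\delta$, $\lambda$, $K$ become $\delta'$, $\lambda^\pm$, $K'$, and by \eqref{eq:K} each $\Delta_V$ becomes $(1-\eta)\Delta_V$. We have just checked (A) for the new data. If $\delta\le0$, then $K'=K^{1-\eta}$, which gives (B), and (C) is void. If $\delta>0$, then (B) and (C) follow from $\Delta_0=0$ and from (C) for the original data. The numbers $P_V$ become
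\begin{equation}\label{eq:pert}
P_V^\pm=P_V-\eta\Delta_V\pm\varepsilon(Q_V-S_V).
\end{equation}

2. The order of $K/K'$ along $V$ is $\eta\,o_V(K)$ if $\delta\le0$, and $\eta\Delta_V$ if $\delta>0$. In both cases Lemma~\ref{lem:bounded} gives $K\lesssim K'$, that is, $\lambda\lesssim(\lambda^+\lambda^-)^{1/2}$. Moreover,
$$
\frac1{2p_+}+\frac1{2p_-}=\frac1p+\delta'-\delta\ge\frac1p .
$$
By H\"older's inequality for sequences,
\begin{equation}\label{eq:two}
\|(\lambda_j\mu_j)\|_{\ell^p}\lesssim\|(\lambda^+_j\mu_j)\|_{\ell^{p_+}}^{1/2}\,\|(\lambda^-_j\mu_j)\|_{\ell^{p_-}}^{1/2}.
\end{equation}

3. We take $\eta$ so small that $P_V-\eta\Delta_V$ has the sign of $P_V$ whenever $P_V\ne0$. We then take $\varepsilon$ so small that $P_V^\pm$ has the sign of $P_V-\eta\Delta_V$ whenever this number is not zero. Then $P_V^\pm\le0$ implies $P_V\le0$, so the support of $u$ meets no flat with $P_V^\pm\le0$. Furthermore, $P_V^\pm=0$ implies $P_V=\Delta_V=0$ and $\varepsilon(Q_V-S_V)=0$. The last equality means that $\theta=1$ or $Q_V=S_V$. In both cases $Q_V=(1-\theta)S_V=0$. Thus
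\begin{equation}\label{eq:res}
P_V^+=0\ \text{ or }\ P_V^-=0\quad\Longrightarrow\quad V\text{ is resonant}.
\end{equation}

If no flat is resonant, both families $(P_V^\pm)$ are therefore regular. This is the only use we make of the absence of resonance. Whenever these families are regular, Lemmas~\ref{lem:median} and~\ref{lem:osc}, applied to the new data, give
$$
\|(\lambda^\pm_j\mu_j)\|_{\ell^{p_\pm}}\lesssim\|w_1\nabla u\|_q^{\theta_\pm}\,\|w_2u\|_s^{1-\theta_\pm}.
$$
Together with \eqref{eq:two} this proves \eqref{eq:gen}.

Finally, if $p<\infty$ and $w_0\in L^p_{\rm loc}(\R^n)$, then all $P_V$ are positive by \eqref{eq:near}. So $Z$ is empty and no flat is resonant, which gives the last assertion of the theorem. \hfill$\Box$

\subsection{Inequalities for block-radial functions}

{\em Proof of Theorem~\ref{thm:block}.}
1. Consider the block arrangement in $\R^n=\R^{\gamma_0}\times\R^{n_1}\times\dots\times\R^{n_m}$ and the weights
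$$
w_0=\prod_ir_i^{c_i+(\gamma_i-n_i)/p},\quad w_1=\prod_ir_i^{a_i+(\gamma_i-n_i)/q},\quad w_2=\prod_ir_i^{b_i+(\gamma_i-n_i)/s}.
$$
Given a smooth $I$-radial function on $\R^N$, restrict each $x_i$, $i\in I$, to a line through the origin. The result is a smooth function on $\R^n$. By polar coordinates, its norms in \eqref{eq:gen} are constant multiples of the norms of the original function in \eqref{eq:block}.

Conversely, a function in $C_0^\infty(\Omega)$ is a sum of $2^{|I|}$ functions with disjoint supports, on each of which the variables $x_i$, $i\in I$, have fixed signs. Each summand defines an $I$-radial function in $C_0^\infty(\R^N\setminus Y)$ with the same norms, up to constant factors. It therefore suffices to prove the assertions of the theorem for \eqref{eq:gen} with these weights.

2. For $V=Y_T$ we have
$$
P_V=\sum_{i\in T}\Big(c_i+\frac{\gamma_i}p\Big),\quad Q_V=\sum_{i\in T}\Big(a_i+\frac{\gamma_i}q\Big)-1,\quad S_V=\sum_{i\in T}\Big(b_i+\frac{\gamma_i}s\Big),
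$$
\begin{equation}\label{eq:DT}
\Delta_V=\theta-\sum_{i\in T}(e_i-\gamma_i\delta),\qquad\dim V=\gamma_0+\sum_{i\notin T}n_i .
\end{equation}
The equality in (B), which concerns $T=\{1,\dots,m\}$, is condition (i). If it holds, then
$$
\Delta_V+\delta\dim V=\sum_{i\notin T}\big(e_i-(\gamma_i-n_i)\delta\big),\qquad
\theta+n\delta=\sum_{i=1}^m\big(e_i-(\gamma_i-n_i)\delta\big).
$$
Hence (A) and (B) together are equivalent to (i) and (ii). Next, $V_0=\{0\}$ means that $\gamma_0=0$. In this case $m\ge2$, and (i) gives $\Delta_{Y_T}=\sum_{i\notin T}(e_i-\gamma_i\delta)$. So, given (i), condition (C) is equivalent to (iii). The maximal flats are $Y_1,\dots,Y_m$, and they differ from $\{0\}$ because $\nu\ge2$. Condition (iv) says that none of them is resonant. By Theorem~\ref{thm:gen}, conditions (i)--(iv) are necessary.

3. Assume (i)--(iv). Since $P_{Y_T}=\sum_{i\in T}P_{Y_i}$, the union of the flats with $P_V\le0$ equals the union of the $Y_i$ with $c_i+\gamma_i/p\le0$. By Section~\ref{sec:suff} it remains to show that the families $(P_V^\pm)$ are regular.

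Suppose that $P^+_{Y_T}=0$ or $P^-_{Y_T}=0$. By \eqref{eq:res} the flat $Y_T$ is resonant. So $P_{Y_T}=\Delta_{Y_T}=0$, and $|T|\ge2$ by (iv). From \eqref{eq:DT} we get $\sum_{i\in T}\Delta_{Y_i}=\Delta_{Y_T}+(|T|-1)\theta$. Therefore
$$
\sum_{i\in T}\big(P_{Y_i}-\eta\Delta_{Y_i}\big)=-\eta\,(|T|-1)\,\theta<0 .
$$
One of the terms is negative. For the corresponding $i\in T$ we have $Y_T\subset Y_i$, and both numbers $P_{Y_i}^\pm$ are negative by the choice of $\varepsilon$. This is the required regularity. \hfill$\Box$

\medskip
\noindent{\em Proof of Corollary~\ref{cor}.}
We apply Theorem~\ref{thm:block} with $\theta=1$ and $a=0$, so that $e_i=-c_i$. Condition (iii) says that $\delta\le0$. If (i)--(iii) hold and $Y_i$ is resonant, then $q=\gamma_i$, and (B) gives $\delta\ge0$. Thus, given (i)--(iii), condition (iv) fails exactly when $p=q=\gamma_i$ and $e_i=1$ for some $i$.

(a) Here $e_i=(1+N\delta)\sigma_i$, and (i) holds. For both classes of functions
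$$
e_i-(\gamma_i-n_i)\delta=\sigma_i(1+n\delta).
$$
So (ii) means that $\delta\ge-1/n$ and that the case $p=\infty$, $q=n$ does not occur. For $p=q$ we have $e_i=\sigma_i$, and this equals $1$ exactly when $m=1$. The extension to $C_0^\infty(\R^N)$ is the last assertion of Theorem~\ref{thm:block}. For $p<\infty$ the proviso is needed for the weight to belong to $L^p_{\rm loc}(\R^N)$.

(b) By (i) and (ii), every admissible monomial has $e_i=(\gamma_i-1)\delta+t_i$, where $t_i\ge0$ and $\sum_it_i=1+\nu\delta$. That is,
$$
r^c=r_\gamma^{-(N-\nu)\delta}\,r_1^{-t_1}\cdots r_m^{-t_m}.
$$
Under the assumptions of (b) all these monomials are admissible. Their pointwise maximum is the weight in \eqref{eq:best}. At each point it is attained by one of the at most $m$ monomials with $t_k=1+\nu\delta$ for some $k$. Adding the corresponding inequalities we obtain \eqref{eq:best}. \hfill$\Box$

\section{Appendix}

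{\em Proof of Lemma~\ref{lem:local}.}
All norms are taken over $B$. By \eqref{eq:med}, subtracting a median from $u$ increases $\|u\|_s$ by at most a constant factor. Also by \eqref{eq:med}, the Sobolev-Poincar\'e inequalities hold with a median in place of the mean value. We may assume that $0$ is a median of $u$ and that $\|\nabla u\|_q=1$. We have to show that $\|u\|_p\lesssim\|u\|_s^{1-\theta}$.

If $q<n$, then $\|u\|_{q^*}\lesssim1$, where $1/q^*=1/q-1/n$. Condition (A) reads $1/p\ge\theta/q^*+(1-\theta)/s$, and H\"older's inequality gives the result.

Let $q\ge n$. Then $\|u\|_s\lesssim1$. For $p\le s$ it follows that $\|u\|_p\lesssim\|u\|_s\lesssim\|u\|_s^{1-\theta}$. Let $p>s$ and put $\zeta=1/n-1/q\ge0$. Condition (A) gives
$$
1-\theta\le\chi:=\frac{1/p+\zeta}{1/s+\zeta},
$$
so it is enough to prove that $\|u\|_p\lesssim\|u\|_s^\chi$.

If $q>n$, Morrey's inequality bounds both $M=\|u\|_\infty$ and the H\"older seminorm of $u$ of order $n\zeta$. Hence $|u|\ge M/2$ on a subset of $B$ of measure $\gtrsim M^{1/\zeta}$. It follows that $M^{1+1/(s\zeta)}\lesssim\|u\|_s$, and
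$$
\|u\|_p\le M^{1-s/p}\|u\|_s^{s/p}\lesssim\|u\|_s^\chi .
$$

If $q=n$, then $p<\infty$ and $\chi=s/p$. Let $H(t)=\int_B|u|^t$ and $n'=n/(n-1)$. The function $|u|^{p/n'}u$ is of class $C^1$ and has median $0$. The Sobolev-Poincar\'e inequality with gradient in $L^1$, followed by H\"older's inequality, gives
$$
H(p+n')^{1/n'}\lesssim\int_B|u|^{p/n'}|\nabla u|\,dx\le H(p)^{1/n'}.
$$
Since $s<p<p+n'$, we also have $H(p)\le H(s)^tH(p+n')^{1-t}$ for some $t\in(0,1)$. Therefore $H(p)\lesssim H(s)$, as required. \hfill$\Box$

\end{document}
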